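# Weighted estimates for stable-like operators related to Bernstein functions: short proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choi, Kang and Park proved that nonlocal operators whose kernels are dominated by that of $\phi(\Delta)$, and are Hölder continuous in the spatial variable, map $H^{\phi,2}_p(w)$ to $L_p(w)$ for all $1<p<\infty$ and $w\in A_p$. We give a short proof of this theorem in full generality. It writes the resolvent of $\phi(\Delta)$ as a mixture of Gaussians and telescopes the coefficient over dyadic cubes. From harmonic analysis it needs only the scalar weighted theorems for the maximal function and for convolution singular integrals. We also reprove their weighted maximal regularity theorem, by a barrier argument that uses no heat kernel estimates.

## 1. Introduction and main results

### 1.1. Motivation and goals

Suppose that a particle at $x$ jumps to $x+y$ with intensity $a(x,y)V(y)\,dy$. This happens, for example, when it solves a stochastic differential equation driven by a subordinate Brownian motion. A Sobolev theory for the generator starts from its boundedness on the natural function space. For a differential operator this step is trivial. For a jump operator with a merely measurable kernel it is a problem about singular integrals.

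Choi, Kang and Park [CKP] solved this problem for kernels governed by a Bernstein function. We have two goals.

1. We give a short proof of their *weighted boundedness theorem* [CKP, Theorem 1.11]. This is our main purpose, and Section 2 contains the whole proof.
2. We give a direct proof of its principal application, the *weighted maximal regularity theorem* [CKP, Theorem 1.16].

We use no result of [CKP]. We do not revisit its embedding theorem or its martingale problem.

### 1.2. Setting

**Bernstein functions.** Throughout, $\phi$ is a Bernstein function with the following scaling property.

**Assumption 1.1.** There are $0<\delta_0\le\delta_1<1$ and $c_0,c_1>0$ such that
$$c_0(R/r)^{\delta_0}\le \phi(R)/\phi(r)\le c_1(R/r)^{\delta_1},\qquad 0<r\le R.$$

Then $\phi(\lambda)=\int_0^\infty(1-e^{-\lambda t})\,\mu_\phi(dt)$ for a Lévy measure $\mu_\phi$. Let $G_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$. The operator $\phi(\Delta)$ has symbol $-\phi(|\xi|^2)$ and jump density $j(y)=\int_0^\infty G_t(y)\,\mu_\phi(dt)$. By [BGR],
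$$C^{-1}J\le j\le CJ,\qquad J(y):=\phi(|y|^{-2})|y|^{-d},\tag{1.1}$$
with $C=C(d,c_0,c_1,\delta_0,\delta_1)$. Section 2 uses only the upper bound, which follows at once from $G_t(y)\le C|y|^{-d}(1-e^{-t/|y|^2})$.

**Weights and Sobolev spaces.** We write $A_p$ for the Muckenhoupt class and $M$ for the Hardy–Littlewood maximal operator on $\mathbb R^d$. For $1<p<\infty$ and $w\in A_p(\mathbb R^d)$, the space $H^{\phi,2}_p(w)$ is the completion of the Schwartz class $\mathcal S$ under the norm $\|(1-\phi(\Delta))u\|_{L_p(w)}$.

**The operator.** Let $V$ be measurable with $0\le V\le C_Vj$. Define
$$\mathcal L^a_Vu(x)=\int_{\mathbb R^d}\big(u(x+y)-u(x)-\chi(y)\,y\cdot\nabla u(x)\big)\,a(x,y)V(y)\,dy.$$
Here $\chi=0$ if $\delta_1<1/2$, and $\chi=1$ if $\delta_0>1/2$. In the remaining, *critical* case $\delta_0\le1/2\le\delta_1$, we take $\chi=\mathbf 1_{\{|y|\le1\}}$.

### 1.3. Weighted boundedness

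**Assumption 1.2.** The function $a:\mathbb R^d\times\mathbb R^d\to\mathbb C$ is bounded and measurable, and satisfies the following.

(i) There are $\beta\in(0,1)$ and an increasing function $\nu$ such that
$$\sup_y|a(x,y)-a(z,y)|\le\nu(|x-z|),\qquad \int_{|h|\le1}\frac{\nu(|h|)}{|h|^{d+\beta}}\,dh<\infty.$$

(ii) In the critical case, $\int_{r<|y|<R}y\,a(x,y)V(y)\,dy=0$ for all $x$ and all $0<r<R<\infty$.

**Theorem 1.3.** *Under Assumptions 1.1 and 1.2, for every $1<p<\infty$ and $w\in A_p(\mathbb R^d)$,*
$$\|\mathcal L^a_Vu\|_{L_p(w)}\le C\|u\|_{H^{\phi,2}_p(w)}.$$
*The constant depends only on $\|a\|_{L_\infty},c_0,c_1,C_V,d,\delta_0,\delta_1,p,[w]_{A_p},\beta,\nu$ and $\phi(1)$.*

The normalization $\phi(1)$ is not listed in [CKP], where it enters through the mass of the jumps larger than one. Remark 2.4 shows that it cannot be omitted.

For $V=|y|^{-d-\alpha}$, the unweighted estimate was proved by Dong and Kim [DK] when $a=a(y)$, and by Mikulevičius and Pragarauskas [MP] for Hölder coefficients and large $p$. Dong, Jung and Kim [DJK1] reached all $p$ and all $A_p$ weights. The proof in [CKP] extends their scheme. It uses Green function estimates, three separate arguments according to the position of $\delta_0,\delta_1$, a Hajłasz-type inequality, cutoff commutators, a Riesz potential representation of the coefficient, and extrapolation.

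Two recent papers give other proofs for $V=|y|^{-d-\alpha}$. Ryu [R] starts from the $x$-independent estimate of [DJK1]. He splits the operator by jump size, freezes each piece on a grid adapted to that size, and localizes with smooth cutoffs. Dong, Jung and Kim [DJK2] split the coefficient by a paraproduct. They sum the pieces with the weighted Littlewood–Paley inequality, its dual, and the vector-valued Fefferman–Stein inequality. These papers allow Dini and square-Dini moduli respectively, a refinement that we do not pursue.

Our proof needs no square function, vector-valued inequality, Fourier cutoff or extrapolation. It rests on two observations.

- The resolvent $(1-\phi(\Delta))^{-1}$ is an average of Gaussian convolutions. So for $a=a(y)$ it suffices to apply the operator to one Gaussian, and a single computation covers all $\delta_0,\delta_1$.
- A coefficient that is constant in $x$ on the dyadic cubes of side $2^{-n}$ costs at most a factor $2^{n\gamma}$ more than an $x$-independent one, with $\gamma$ as small as we like. A Hölder coefficient is a sum of such coefficients of size $2^{-n\beta}$.

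The Gaussian representation is standard potential theory [SSV], and the telescoping sum is the one in Kolmogorov's chaining argument. Freezing on grids of many mesh sizes appears in [R], the closest precedent for the second observation. We freeze all jump sizes together, and we cut $(1-\phi(\Delta))u$ rather than $u$, so no commutators arise. Lemma 2.2 is a version of the familiar splitting of jumps at the scale of the function; compare [DJK2, Lemma 4.1].

### 1.4. Weighted maximal regularity

Let $1<p,q<\infty$, $w_1\in A_p(\mathbb R^d)$, $w_2\in A_q(\mathbb R)$ and $0<T<\infty$. Put
$$L_{q,p}=L_q\big((0,T),w_2\,dt;L_p(w_1)\big),\qquad H_{q,p}=L_q\big((0,T),w_2\,dt;H^{\phi,2}_p(w_1)\big).$$
Let $\mathbb H_0$ be the closure, under the norm $\|\partial_tu\|_{L_{q,p}}+\|u\|_{H_{q,p}}$, of the functions of finite norm such that $u(0)=0$ and $D_x^\alpha u\in C^1([0,T];L_p)$ for all $\alpha$.

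**Theorem 1.4.** *Let Assumption 1.1 hold and let $V=j$. Let $a(t,x,y)$ be measurable with $0<a_0\le a\le a_1$, and let $a(t,\cdot,\cdot)$ satisfy Assumption 1.2 with $\beta,\nu$ independent of $t$. Then for each $f\in L_{q,p}$ the equation $\partial_tu=\mathcal L^a_Vu+f$ has exactly one solution $u\in\mathbb H_0$, and*
$$\|u\|_{\mathbb H_0}\le C\|f\|_{L_{q,p}}.$$
*The constant depends only on $a_0,a_1,c_0,c_1,d,\delta_0,\delta_1,p,q,[w_1]_{A_p},[w_2]_{A_q},\beta,\nu,\phi(1)$ and $T$.*

The proofs in [DJK1, CKP, DJK2] perturb a separate theory for $x$-independent coefficients by spatial localization. In [CKP] that theory rests on heat kernel estimates for additive processes.

We instead bound each Littlewood–Paley block of $u$ pointwise by a barrier, directly for variable coefficients. The damping comes from an idea of Li [L]: a block does not see a low-frequency modification of the kernel. The frequency commutators are in the spirit of Bony's calculus [B] and of [DJK2]. For Littlewood–Paley methods for such equations in Hölder spaces, see [LZ].

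## 2. Proof of the weighted boundedness: Theorem 1.3

### 2.1. Preliminaries

We use the following classical results; see [CF] and [D, Chapter 7].

**Theorem 2.1.** *Let $1<p<\infty$ and $w\in A_p(\mathbb R^d)$.*

*(i) $\|Mf\|_{L_p(w)}\le C\|f\|_{L_p(w)}$.*

*(ii) Let $0<\gamma\le1$. Suppose that $H\in L_1$ satisfies $|\widehat H|\le1$, $|H(x)|\le|x|^{-d}$, and $|H(x+h)-H(x)|\le|h|^\gamma|x|^{-d-\gamma}$ for $|h|\le|x|/2$. Then $\|H*f\|_{L_p(w)}\le C\|f\|_{L_p(w)}$.*

*The constants depend only on $d,p,\gamma,[w]_{A_p}$.*

We also use that $\rho*|f|\le\|\rho\|_{L_1}Mf$ when $\rho\ge0$ is radially decreasing.

Let $\mathcal K$ be the linear space of measurable $k:\mathbb R^d\to\mathbb C$ with $\|k\|:=\sup|k|/J<\infty$. In the critical case we also require $\int_{r<|y|<R}y\,k(y)\,dy=0$ for all $0<r<R<\infty$. For $k\in\mathcal K$ set
$$A_kv(x)=\int\big(v(x+y)-v(x)-\chi(y)\,y\cdot\nabla v(x)\big)k(y)\,dy.$$
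The integral converges absolutely for $v\in C_b^2$. The operator $A_k:C^2_b\to C_b$ is bounded and commutes with convolutions.

With $K_x=a(x,\cdot)V$ we have $\mathcal L^a_Vu(x)=A_{K_x}u(x)$. Since $\nu$ increases, Assumption 1.2(i) gives $\nu(r)\le Cr^\beta$ for $r\le1/2$. Hence
$$K_x\in\mathcal K,\qquad \|K_x\|\le C,\qquad\|K_x-K_z\|\le C|x-z|^\beta.\tag{2.1}$$

Finally, put
$$W_r(x)=r^{-d}\big(1+|x/r|^2\big)^{-d/2-\delta_0}.$$
Its integral does not depend on $r$, and $W_r(x+y)\le CW_r(x)$ whenever $|y|\le\max(r,|x|/2)$. Also $W_r*W_r\le CW_r$, because one of $|y|$ and $|x-y|$ is at least $|x|/2$.

**Lemma 2.2.** *Let $k\in\mathcal K$ and $r>0$. If $g\in C^2$ and $|D^ig|\le r^{-i}W_r$ for $i=0,1,2$, then*
$$|A_kg|\le C\|k\|\,\phi(r^{-2})\,W_r.$$

*Proof.* Let $\|k\|=1$ and $\Phi=\phi(r^{-2})$. By Assumption 1.1,
$$J(y)\le C\Phi\,|y|^{-d}(r/|y|)^{2\delta_1}\quad(|y|\le r),\qquad J(y)\le C\Phi\,W_r(y)\quad(|y|>r).$$
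Write
$$A_kg(x)=\int_{|y|\le r}\big(g(x+y)-g(x)-y\cdot\nabla g(x)\big)k\,dy+\int_{|y|>r}\big(g(x+y)-g(x)\big)k\,dy+b\cdot\nabla g(x),$$
where $b=\int(\mathbf 1_{\{|y|\le r\}}-\chi(y))\,y\,k(y)\,dy$.

By Taylor's formula and $\delta_1<1$, the first term is at most $Cr^{-2}W_r(x)\int_{|y|\le r}|y|^2J\le C\Phi W_r(x)$. The second is at most $C\Phi\,(W_r*W_r+W_r)(x)\le C\Phi W_r(x)$.

It remains to check that $|b|\le C\Phi r$. If $\delta_1<1/2$, then $|b|\le\int_{|y|\le r}|y|J\le C\Phi r$. If $\delta_0>1/2$, then $|b|\le\int_{|y|>r}|y|J\le C\Phi r$. In the critical case $b=0$. ∎

### 2.2. Kernels independent of $x$

Since $\phi$ is a Bernstein function, $1/(1+\phi)$ is completely monotone [SSV, Chapter 3]. Its limits at $0$ and $\infty$ are $1$ and $0$. By Bernstein's theorem there is a probability measure $U$ on $(0,\infty)$ with
$$\frac1{1+\phi(\lambda)}=\int e^{-\lambda t}\,U(dt).\qquad\text{In particular,}\quad U((0,t])\le\frac{e}{1+\phi(1/t)}.\tag{2.2}$$

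Apply Lemma 2.2 to $G_t$ and $\sqrt t\,\nabla G_t$ with $r=\sqrt t$. This gives
$$|A_kG_t|+\sqrt t\,|\nabla A_kG_t|\le C\|k\|\,\phi(1/t)\,W_{\sqrt t}.\tag{2.3}$$
For $\varepsilon>0$ define
$$H_k=\int_{(\varepsilon,\infty)}A_kG_t\;U(dt).$$
The map $k\mapsto H_k$ is linear, and $\|H_k\|_{L_1}\le C\phi(1/\varepsilon)\|k\|$. Fix $\gamma=\frac12\min(\beta,\delta_0)$. The constants $C$ below do not depend on $\varepsilon$.

**Lemma 2.3.** *For $k\in\mathcal K$,*
$$|H_k(x)|\le C\|k\|\,|x|^{-d-\gamma},\qquad\|H_k*f\|_{L_p(w)}\le C\|k\|\,\|f\|_{L_p(w)}.$$

*Proof.* Let $\|k\|=1$, and let $m$ be the symbol of $A_k$. Taking $t=|\xi|^{-2}$ in (2.3), we get
$$e^{-1}|m(\xi)|\le\|A_kG_t\|_{L_1}\le C\phi(|\xi|^2).$$
Hence $|\widehat{H_k}(\xi)|\le|m(\xi)|/(1+\phi(|\xi|^2))\le C$, by (2.2).

Next, split the $t$-integral into the intervals $(r^2/4,r^2]$ with $r\in2^{\mathbb Z}$. On each of them $W_{\sqrt t}\le CW_r$. By (2.2) and Assumption 1.1,
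$$\int_{(r^2/4,\,r^2]}\phi(1/t)\,U(dt)\le\frac{C\phi(r^{-2})}{1+\phi(r^{-2})}\le C\min(1,r^{-\gamma}).\tag{2.4}$$
For $s\in\{0,\gamma\}$ we have
$$\sum_{r\in2^{\mathbb Z}}r^{-s}W_r(x)\le\sum_{r\le|x|}r^{2\delta_0-s}|x|^{-d-2\delta_0}+\sum_{r>|x|}r^{-d-s}\le C|x|^{-d-s}.\tag{2.5}$$
Combining (2.3)–(2.5) gives $|H_k(x)|\le C|x|^{-d-s}$ for both values of $s$.

If $|h|\le|x|/2$, then (2.3) and the mean value theorem give
$$|A_kG_t(x+h)-A_kG_t(x)|\le C\phi(1/t)\min\Big(1,\frac{|h|}{\sqrt t}\Big)W_{\sqrt t}(x)\le C\phi(1/t)\Big(\frac{|h|}{\sqrt t}\Big)^{\gamma}W_{\sqrt t}(x).$$
So (2.4) and (2.5) yield $|H_k(x+h)-H_k(x)|\le C|h|^\gamma|x|^{-d-\gamma}$. Theorem 2.1(ii) now applies. ∎

### 2.3. Proof of Theorem 1.3

By density we may take $u\in\mathcal S$. Put $f=(1-\phi(\Delta))u$, which lies in $C_b^2$. By (2.2), $u=\int G_t*f\;U(dt)$. Let
$$u^\varepsilon=\int_{(\varepsilon,\infty)}G_t*f\;U(dt).$$
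Then $u^\varepsilon\to u$ in $C^2_b$, so $\mathcal L^a_Vu^\varepsilon\to\mathcal L^a_Vu$ pointwise. By Fatou's lemma, it suffices to bound
$$\mathcal L^a_Vu^\varepsilon(x)=(H_{K_x}*f)(x)$$
in $L_p(w)$, uniformly in $\varepsilon$.

Let $\mathcal D_n$ be the family of half-open dyadic cubes of side $2^{-n}$. Write $x_Q$ for the center of $Q$ and $Q'$ for its parent. Define
$$k_Q=K_{x_Q}\quad(Q\in\mathcal D_0),\qquad k_Q=K_{x_Q}-K_{x_{Q'}}\quad(Q\in\mathcal D_n,\ n\ge1).$$
By (2.1), $\|k_Q\|\le C2^{-n\beta}$ for $Q\in\mathcal D_n$. The sum of $k_Q$ over the cubes containing $x$ telescopes and converges to $K_x$ in $\mathcal K$. Therefore, at every point,
$$\mathcal L^a_Vu^\varepsilon=\sum_{n\ge0}S_n,\qquad S_n=\sum_{Q\in\mathcal D_n}\mathbf 1_Q\,(H_{k_Q}*f).$$

Let $x\in Q\in\mathcal D_n$. Points outside the concentric cube $3Q$ are at distance at least $2^{-n}$ from $x$. By the first bound of Lemma 2.3,
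$$\begin{aligned}|S_n(x)|&\le|H_{k_Q}*(f\mathbf 1_{3Q})(x)|+C2^{-n\beta}\int_{|y|\ge2^{-n}}\frac{|f(x-y)|}{|y|^{d+\gamma}}\,dy\\ &\le|H_{k_Q}*(f\mathbf 1_{3Q})(x)|+C2^{-n(\beta-\gamma)}Mf(x).\end{aligned}$$
Take $p$-th powers, integrate over $Q$ against $w$, and sum over $Q\in\mathcal D_n$. The cubes $3Q$ have overlap $3^d$. So the second bound of Lemma 2.3 and Theorem 2.1(i) give
$$\|S_n\|_{L_p(w)}^p\le C2^{-n\beta p}\sum_{Q\in\mathcal D_n}\int_{3Q}|f|^pw+C2^{-n(\beta-\gamma)p}\|Mf\|^p_{L_p(w)}\le C2^{-n(\beta-\gamma)p}\|f\|^p_{L_p(w)}.$$
Since $\gamma<\beta$, the series $\sum_n\|S_n\|_{L_p(w)}$ is at most $C\|f\|_{L_p(w)}$. This proves the theorem. ∎

**Remark 2.4.** The constant must depend on $\phi(1)$. Take $d=1$, $0<\alpha<1$, $\phi(\lambda)=A\lambda^{\alpha/2}$ and $V=j$. If the constant were independent of $A$, then letting $A\to\infty$ would give
$$\Big\|\int\big(u(\cdot+y)-u\big)\,a(\cdot,y)\,|y|^{-1-\alpha}dy\Big\|_{L_2}\le C\|(-\Delta)^{\alpha/2}u\|_{L_2}$$
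whenever $|a|\le1$ and $a$ is $1$-Lipschitz in $x$. By dilation and mollification this extends to all measurable $a$ with $|a|\le1$. So the integrand may be replaced by $|u(\cdot+y)-u|\,|y|^{-1-\alpha}$.

Choose $\widehat\rho\in C_c^\infty((1/2,2))$ equal to $1$ near $1$, and let $\rho_n=2^n\rho(2^n\cdot)$. We have $\int\rho_n=0$ and $\sum_n2^{n\alpha}|\rho_n(y)|\le C|y|^{-1-\alpha}$. It follows that
$$\Big\|\sum_n2^{n\alpha}|\rho_n*u|\Big\|_{L_2}\le C\|(-\Delta)^{\alpha/2}u\|_{L_2}.$$
Now take $u=g\sum_{n=1}^N2^{-n\alpha}e^{i2^nx}$, with $0\ne g\in\mathcal S$ and $\widehat g$ supported close to $0$. The inequality becomes $N\le C\sqrt N$, which fails for large $N$.

## 3. Proof of the weighted regularity estimate: Theorem 1.4

### 3.1. Preliminaries

Write $L=\mathcal L^a_V$. Its kernels $K_{t,x}$ satisfy (2.1) uniformly in $t$. In this section, $\|\cdot\|$ applied to a function of $(t,x)$ is the $L_{q,p}$ norm. For a sequence of such functions, $\|(h_n)\|=\|(\sum_n|h_n|^2)^{1/2}\|$.

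Choose smooth real radial functions $\psi_n$, $n\ge0$, with $\sum_n\psi_n^2=1$. We take $\psi_0$ supported in $\{|\xi|\le2\}$, and $\psi_n=\psi(2^{-n}\cdot)$ supported in $\{2^{n-1}\le|\xi|\le2^{n+1}\}$ for $n\ge1$. Put
$$\Delta_n=\psi_n(D),\qquad u_n=\Delta_nu,\qquad\lambda_n=1+\phi(4^n),\qquad P_nh=W_{2^{-n}}*h.$$
We need two standard facts.

*Littlewood–Paley inequalities.* Suppose $m_n$ is supported in $\operatorname{supp}\psi_n$, and $|\xi|^{|\alpha|}|D^\alpha m_n|\le C_\alpha$ for all $\alpha$, uniformly in $n$. The weighted multiplier theorem [K], Khintchine's inequality and duality give $\|(m_n(D)g)\|\le C\|g\|$ and $\|\sum_nm_n(D)g_n\|\le C\|(g_n)\|$. Bernstein functions satisfy $|\lambda^i\phi^{(i)}(\lambda)|\le C_i\phi(\lambda)$, so we may take $m_n=\psi_n$ or $m_n=\lambda_n^{-1}(1+\phi(|\xi|^2))\psi_n$. Thus
$$\|(\Delta_ng)\|\le C\|g\|,\qquad\|u\|\le C\|(u_n)\|,\qquad\|u\|_{H_{q,p}}\le C\|(\lambda_nu_n)\|.\tag{3.1}$$

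*Maximal inequality.* Let $\mathcal M$ be the maximal operator in $t$, with functions extended by zero outside $(0,T)$. Then
$$\|(\mathcal MMh_n)\|\le C\|(h_n)\|.\tag{3.2}$$
For $q=p$, this is the weighted Fefferman–Stein inequality [AJ], applied in $x$ and, after Fubini's theorem, in $t$. Since it holds for every $w_2\in A_p(\mathbb R)$, Rubio de Francia extrapolation in $t$ [CMP] gives it for every $q$.

Next, let $v$ be bounded with spectrum in $\{|\xi|\le2^{n+1}\}$. Then $v=2^{nd}g(2^n\cdot)*v$ for a fixed $g\in\mathcal S$, so Lemma 2.2 gives
$$|v|\le CP_n|v|,\qquad|A_kv|\le C\|k\|\lambda_nP_n|v|.\tag{3.3}$$

Let $S$ be $\Delta_l$, or $\Delta_n\Delta_l$ with $|n-l|\le1$. Its kernel $\rho$ satisfies $|x|^\beta|\rho(x)|\le C2^{-l\beta}W_{2^{-l}}(x)$. Also,
$$[L,S]u_l(x)=\int\rho(x-z)\,A_{K_{t,x}-K_{t,z}}u_l(z)\,dz.$$
Therefore (2.1), (3.3) and $W_r*W_r\le CW_r$ give
$$|[L,S]u_l|\le C2^{-l\beta}\lambda_lP_l|u_l|.\tag{3.4}$$

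### 3.2. A barrier for one block

**Lemma 3.1.** *Let $n\ge0$ and $\mu\ge1$. Let $v\in C^1([0,T];\mathcal S)$ be real, with $v(0)=0$ and with spatial spectrum in $\operatorname{supp}\psi_n$. If $h\ge0$ is bounded and measurable and $|(\partial_t-L+\mu)v|\le P_nh$, then*
$$(\mu+\lambda_n)|v|\le C\,\mathcal MMh,$$
*with $C$ independent of $n,\mu$ and $T$.*

*Proof.* **Step 1: damping.** Let $r=2^{-n}$. Fix an even $\eta\in\mathcal S$ with $\eta\ge0$, $\int\eta=1$, and $\widehat\eta$ supported in $\{|\xi|<1/2\}$. Put $\eta_r=r^{-d}\eta(\cdot/r)$. By (1.1) and Assumption 1.1,
$$K_{t,x}(y)\ge c\,\phi(r^{-2})\,r^{-d}(1+|y|/r)^{-d-2}\ge c_*\phi(r^{-2})\,\eta_r(y)$$
for some $c_*>0$.

Set $\theta=c_*\phi(r^{-2})$ if $n\ge1$, and $\theta=0$ if $n=0$. Let $L'$ be the operator with kernels $K_{t,x}-\theta\eta_r$. These are nonnegative and uniformly bounded in $\mathcal K$. For $n\ge1$ we have $\eta_r*v=0$, so $A_{\eta_r}v=-v$. Hence
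$$|(\partial_t-L'+2\kappa)v|\le P_nh,\qquad 2\kappa:=\mu+\theta\ge c(\mu+\lambda_n).$$

**Step 2: the barrier.** For $N\ge1$ let
$$B(t,\cdot)=N^d\int_0^te^{-\kappa(t-s)}\,W_{Nr}*h(s,\cdot)\,ds.$$
At each time, $B$ is the convolution of $W_{Nr}$ with a bounded nonnegative function. Lemma 2.2, applied to $W_{Nr}$ at scale $Nr$, gives
$$|L'B|\le C\phi((Nr)^{-2})B\le CN^{-2\delta_0}\lambda_nB.$$
Fix $N$, independent of $n$ and $\mu$, so that the right side is at most $\kappa B$. Since $W_r\le N^dW_{Nr}$, we get, for each $x$ and almost every $t$,
$$(\partial_t-L'+2\kappa)B\ge N^dW_{Nr}*h\ge P_nh.$$

**Step 3: comparison.** Let $z=\pm v-B$. Then $z$ is Lipschitz in $t$ with values in $C_b^2$, $z(0)=0$, and $\partial_tz\le L'z-2\kappa z$.

Suppose that $z$ takes a positive value. Since $B\ge0$ and $v$ vanishes at spatial infinity, $z$ has a positive maximum at some $(t_0,x_0)$ with $t_0>0$. The kernels of $L'$ are nonnegative, so $L'_t[z(t_0,\cdot)](x_0)\le0$ for every $t$. Moreover, $z(t,\cdot)\to z(t_0,\cdot)$ in $C^2_b$ as $t\uparrow t_0$. Hence $\partial_tz(t,x_0)<0$ for almost every $t$ in a left neighborhood of $t_0$. This contradicts maximality.

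Thus $|v|\le B$. Finally, $B\le C\int_0^te^{-\kappa(t-s)}Mh(s,\cdot)\,ds\le C\kappa^{-1}\mathcal MMh$. ∎

### 3.3. Proof of Theorem 1.4

Let $\mathcal E$ be the set of $u\in C^1([0,T];\mathcal S)$ with $u(0)=0$. This set is dense in $\mathbb H_0$. Indeed, $G_\varepsilon*u\to u$ in $\mathbb H_0$, and $\partial_t(G_\varepsilon*u)\in H_{q,p}$ by (2.3). Approximate this derivative in $H_{q,p}$ by finite sums $\sum_i\alpha_i(t)g_i(x)$ with $\alpha_i$ continuous and $g_i\in\mathcal S$. Then integrate in time, using $L_q((0,T),w_2\,dt)\subset L_1(0,T)$.

**Step 1: an estimate with damping.** Let $u\in\mathcal E$, $\mu\ge1$ and $f=(\partial_t-L+\mu)u$. Since $L$ is real, we may assume that $u$ is real. From $u=\sum_l\Delta_lu_l$ we get
$$Lu=\sum_l\Delta_lLu_l+E,\qquad E:=\sum_l[L,\Delta_l]u_l.$$
Apply $\Delta_n$, and note that $\Delta_n\Delta_l=0$ for $|n-l|\ge2$. The result is
$$(\partial_t-L+\mu)u_n=\Delta_n(f+E)-\sum_{|l-n|\le1}[L,\Delta_n\Delta_l]u_l.$$
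By (3.3) and (3.4), the right side is bounded in modulus by $CP_nh_n$, where
$$h_n=|\Delta_n(f+E)|+\sum_{|l-n|\le1}2^{-l\beta}\lambda_l|u_l|.$$

Put $\Theta=\|((\mu+\lambda_n)u_n)\|$, which is finite. By (3.4), $\|E\|\le C\sum_l2^{-l\beta}\lambda_l\|u_l\|$. So Lemma 3.1, (3.2) and (3.1) give
$$\Theta\le C\|(h_n)\|\le C\|f\|+C\sum_l2^{-l\beta}\lambda_l\|u_l\|\le C\|f\|+C\,\Theta\sum_l\frac{2^{-l\beta}\lambda_l}{\mu+\lambda_l}.$$
The last sum tends to zero as $\mu\to\infty$, at a rate controlled by $\beta$, $c_1$ and $\phi(1)$. We may therefore absorb the last term for $\mu\ge\mu_0$. By (3.1),
$$\mu\|u\|+\|u\|_{H_{q,p}}\le C\|(\partial_t-L+\mu)u\|,\qquad\mu\ge\mu_0.\tag{3.5}$$

**Step 2: the a priori estimate.** Apply (3.5) with $\mu=\mu_0$ to $e^{-\mu_0t}u$. Then estimate $\partial_tu$ by the equation and Theorem 1.3. This gives
$$\|u\|_{\mathbb H_0}\le Ce^{\mu_0T}\|(\partial_t-L)u\|.\tag{3.6}$$
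By Theorem 1.3 and density, (3.6) holds on all of $\mathbb H_0$. In particular, solutions are unique.

**Step 3: existence.** The coefficients $1-\tau+\tau a$, $0\le\tau\le1$, satisfy the hypotheses uniformly. By the method of continuity, it suffices to show that $\partial_t-\phi(\Delta):\mathbb H_0\to L_{q,p}$ is onto. Its range is closed by (3.6).

Let $f=\alpha(t)g(x)$, with $\alpha$ continuous and $\widehat g\in C_c^\infty(\mathbb R^d\setminus\{0\})$. Then
$$\widehat u(t,\xi)=\int_0^te^{-(t-s)\phi(|\xi|^2)}\alpha(s)\,\widehat g(\xi)\,ds$$
defines a solution $u\in\mathcal E$.

Such $f$ span a dense subspace of $L_{q,p}$. Indeed, for $g\in\mathcal S$, the low-frequency part $\psi_0(2^ND)g$ tends to zero uniformly and is dominated by $CMg\in L_p(w_1)$, while the high-frequency part $g-\psi_0(2^{-N}D)g$ tends to zero in $\mathcal S$. So the range is all of $L_{q,p}$. ∎

**Remark 3.2.** If $a$ does not depend on $t$, apply (3.5) to $t\,u(x)$ with $T=1$, $q=p$ and $w_2=1$. After absorbing one term, we obtain the elliptic estimate
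$$\mu\|u\|_{L_p(w_1)}+\|u\|_{H^{\phi,2}_p(w_1)}\le C\|\mu u-Lu\|_{L_p(w_1)}$$
for all large $\mu$. Solvability follows as in Step 3.
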